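# A closed formula for the motives of moduli spaces of holomorphic chains and U(p,q)-Higgs bundles

Claude

*Autonomous unpublished manuscript*

## Abstract

A holomorphic chain on a smooth projective curve is a sequence of vector bundles and maps $E_1\to\dots\to E_m$. Its stability depends on real parameters $\alpha_1,\dots,\alpha_m$. When $\alpha_i-\alpha_{i+1}\ge 2g-2$, the motives of the stacks of semistable chains are known to be determined by a recursion. We give a closed formula for these motives, valid for every length, all ranks and degrees, and every parameter in this range, critical or not. It is a finite sum of products of zeta functions of the curve. For $m=1$ it is Zagier's formula for semistable bundles.

We deduce closed formulas for the Betti numbers of the moduli spaces of stable triples of any rank in this range, of each component of the $\mathbb C^*$-fixed locus in the coprime Higgs moduli space, and of the moduli spaces of $U(p,q)$-Higgs bundles of degree coprime to $p+q$.

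**Keywords:** holomorphic chains, triples, $U(p,q)$-Higgs bundles, wall-crossing, motives.

# Introduction

## The problem

Let $C$ be a smooth connected complex projective curve of genus $g$, with canonical bundle $K$ and Jacobian $J$. The Harder–Narasimhan recursion determines the Betti numbers of the moduli spaces of stable bundles on $C$ of coprime rank and degree. Zagier [Z] and Laumon–Rapoport [LR] solved that recursion. We consider the corresponding problem for holomorphic chains.

Chains matter because they are the $\mathbb C^*$-fixed points in moduli spaces of Higgs bundles, both for $GL_N(\mathbb C)$ and for the real forms $U(p,q)$ [AGS, BGG]. Chains of length two are called triples, and include Bradlow pairs.

Explicit formulas are available for particular ranks. Thaddeus [T] treated pairs of rank two and Muñoz [Mu] pairs of rank three. Mozgovoy and Reineke [MR] found a closed formula for pairs of any rank. Triples of rank $(2,2)$ were computed in [MOV], and the chains needed for Higgs bundles of rank four in [GHS]. Gothen [Go] computed the Betti numbers for $U(2,1)$.

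For general ranks there are two algorithms. García-Prada and Heinloth [GH], building on their work with Schmitt [GHS], compute the motives by repeated wall-crossing and induction on the rank. Mozgovoy and Schiffmann [MS] work over finite fields. They express an auxiliary series, counting quiver bundles that need not be semistable, by iterated residues. The semistable counts for chains and $U(p,q)$-Higgs bundles are then extracted by a Harder–Narasimhan recursion.

For the whole $GL_N$ Higgs moduli space there are closed formulas [S, Me, FSS], but they do not separate the fixed components. To our knowledge, no closed formula was known for chains of arbitrary type, even in length two.

## Plan and main results

Chapter 1 recalls the facts we need about motives and chains. We write $\mathbb L$ for the class of the affine line and put

$$Z(t)=\sum_{\ell\ge0}[S^\ell C]\,t^\ell,\qquad Z_n(t)=\prod_{i=0}^{n-1}Z(\mathbb L^it),\qquad b_n=\mathbb L^{(n^2-1)(g-1)}\frac{[J]}{\mathbb L-1}\prod_{i=2}^nZ(\mathbb L^{-i}).$$

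The stack of $\alpha$-semistable chains with rank vector $r$ and degree vector $d$ is denoted by $\mathcal C^\alpha_{r,d}$. We write $|r|$ and $|d|$ for the sums of the entries, and set the entries of index $0$ and $m+1$ equal to zero.

Chapter 2 studies chains for very large parameters. They are built from pieces of constant rank supported on intervals, which leads to the following notation. A *word* for $r$ is a sequence

$$w=\big((I_1,n_1),\dots,(I_k,n_k)\big)$$

of non-empty intervals $I_a\subset\{1,\dots,m\}$ and integers $n_a\ge1$ such that the vectors $r^a=n_a1_{I_a}$ add up to $r$. There are finitely many words for $r$. Denote the partial sums of the $r^a$ by $r^{<a}$, $r^{\le a}$ and $r^{>a}$. Given a total degree $D$, put

$$c(w)=\sum_{a<b}\sum_i r^b_i(r^a_i-r^a_{i+1}),\qquad \nu_a=|r^{\le a}|\,\frac{D+\alpha\cdot r}{|r|}-\alpha\cdot r^{\le a},$$

$$e_{a,i}=r^{<a}_i-r^{<a}_{i+1}-r^{>a}_i+r^{>a}_{i-1},\qquad y_{a,i}=\mathbb L^{e_{a,i}}z_i .$$

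Let $\operatorname{Av}$ be the average over all solutions $(x_1,\dots,x_k)$ of the equations $x_a^{|I_a|}=\prod_{i\in I_a}y_{a,i}$. Define

$$\Phi^\alpha_{r,D}(z)=\sum_w\mathbb L^{(g-1)c(w)}\operatorname{Av}\Bigg[x_k^D\prod_{a=1}^{k-1}\frac{(x_a/x_{a+1})^{\lfloor\nu_a\rfloor}}{1-x_{a+1}/x_a}\ \prod_{a=1}^k b_{n_a}\!\!\prod_{\substack{j\in I_a\\ j>\min I_a}}\!\!Z_{n_a}\Big(\prod_{\substack{i\in I_a\\ i\ge j}}\frac{y_{a,i}}{x_a}\Big)\Bigg].\tag{$*$}$$

At the level of Hodge polynomials this is a rational function. Section 3.3 explains how to read it in the ring of motives.

Chapter 3 proves the main result.

**Theorem.** *If $\alpha_i-\alpha_{i+1}\ge2g-2$ for $1\le i<m$, then for all $r$ and $D$*

$$\sum_{|d|=D}[\mathcal C^\alpha_{r,d}]\;z_1^{d_1}\cdots z_m^{d_m}=\Phi^\alpha_{r,D}(z).$$

*In particular the right hand side is a Laurent polynomial in $z$.*

The idea of moving the parameter until only chains of constant rank survive is due to García-Prada and Heinloth [GH]. The signs in our wall-crossing sums are those of Joyce [J]. His formula cannot simply be applied at an infinite parameter, because the stack of all chains of a given type need not have a convergent motive. The additional ingredient is the identity of Proposition 2.5. It controls both the geometry at infinity and the convergence of the signed sum, and it allows us to sum over all degrees at once.

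Chapter 4 applies the formula to Higgs bundles. Let $g\ge2$, fix $D$ coprime to $p+q$, and take $m=p+q+1$ and $\alpha_i=-(2g-2)i$. Put

$$H_r(z)=\Phi^\alpha_{r,D-\alpha\cdot r}(z)\prod_iz_i^{\alpha_ir_i},\qquad h_i(r)=\sum_{k\ge1}(-1)^{k-1}(r_{i+k}-r_{i-k}),$$

where ranks outside $\{1,\dots,m\}$ are zero. Let $\mathcal M(p,q,d_V,d_W)$ be the moduli space of $U(p,q)$-Higgs bundles with degrees $d_V,d_W$.

**Theorem.** *We have*

$$\sum_{d_V+d_W=D}[\mathcal M(p,q,d_V,d_W)]\,\xi^{d_V}\eta^{d_W}=(\mathbb L-1)\sum_r\mathbb L^{(g-1)\sum_{i<j}r_ir_j}\,H_r\big(\mathbb L^{h_1}\xi,\mathbb L^{h_2}\eta,\mathbb L^{h_3}\xi,\dots\big).$$

*The sum is over the rank vectors whose support is an interval starting at $1$ or $2$, and which satisfy $\sum_{i\text{ odd}}r_i=p$ and $\sum_{i\text{ even}}r_i=q$.*

Chapter 5 shows that the bound $2g-2$ cannot be lowered and indicates what is left open.

# 1. Background results

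## 1.1 Motives

We work in the completion $\mathcal R$ of $K_0(\mathrm{Var}_{\mathbb C})[\mathbb L^{-1}]$ with respect to dimension. A stack with affine stabilizers has a class in $\mathcal R$ if it is of finite type, or if it has a stratification by finite type substacks whose dimensions tend to $-\infty$ [BD]. A family of elements of $\mathcal R$ that tends to zero can be summed in any order. We call such a family *summable*.

**Proposition 1.1** ([BD], [GHS]).

1. *The stack of vector bundles of rank $n$ and any fixed degree has class $b_n$.*
2. *Given a family $\mathcal E$ of rank $n$ bundles parametrized by $T$, the stack of inclusions $\mathcal E_t\subset E'$ of colength $\ell$, with $E'$ a vector bundle, has class $[T]\,q_{n,\ell}$. Here $q_{n,\ell}$ is the coefficient of $t^\ell$ in $Z_n(t)$.*

The Hodge–Deligne polynomial $E$ is obtained by the substitutions

$$\mathbb L\mapsto uv,\qquad [J]\mapsto(1-u)^g(1-v)^g,\qquad Z(t)\mapsto\frac{(1-ut)^g(1-vt)^g}{(1-t)(1-uvt)}.$$

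If $X$ is smooth of pure dimension and has pure cohomology, its Poincaré polynomial is

$$P(X,t)=t^{2\dim X}E(X;-t^{-1},-t^{-1}).\tag{1.1}$$

## 1.2 Chains and stability

**Definition 1.2.** A *chain* $E$ consists of vector bundles $E_1,\dots,E_m$, not all zero, and maps $\phi_i:E_i\to E_{i+1}$. Its *type* is $\gamma=(r,d)$, where $r_i=\operatorname{rk}E_i$ and $d_i=\deg E_i$. For $\alpha\in\mathbb R^m$ its slope is

$$\mu_\alpha(\gamma)=\frac{|d|+\alpha\cdot r}{|r|}.$$

The chain is $\alpha$-*semistable* if no subchain has larger slope. We call $\alpha$ *admissible* if $\alpha_i-\alpha_{i+1}\ge2g-2$ for $1\le i<m$.

The stack $\mathcal C^\alpha_\gamma$ is of finite type and has a projective moduli space [Sch, AGS]. Every chain has a unique Harder–Narasimhan filtration, whose quotients are semistable chains of strictly decreasing slopes.

## 1.3 Extensions

For two chains $E',E''$, the groups $\operatorname{Ext}^j(E'',E')$ are the hypercohomology groups of the complex

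$$\bigoplus_i\mathcal Hom(E''_i,E'_i)\longrightarrow\bigoplus_i\mathcal Hom(E''_i,E'_{i+1}),\qquad f\mapsto\phi'f-f\phi''.$$

By Riemann–Roch its Euler characteristic is

$$\chi(\gamma'',\gamma')=\sum_i\Big(r''_i(d'_i-d'_{i+1})-d''_i(r'_i-r'_{i+1})+(1-g)\,r''_i(r'_i-r'_{i+1})\Big).\tag{1.2}$$

By Serre duality, $\operatorname{Ext}^2(E'',E')^*$ is the space of collections $\psi_i:E'_{i+1}\to E''_i\otimes K$ such that

$$\psi_i\phi'_i=\phi''_{i-1}\psi_{i-1}\quad(1\le i\le m),\qquad \psi_0=\psi_m=0.\tag{1.3}$$

For classes $X_{\gamma^a}\in\mathcal R$ attached to types $\gamma^a$ we write

$$X_{\gamma^1}*\dots*X_{\gamma^k}=\mathbb L^{-\sum_{a<b}\chi(\gamma^b,\gamma^a)}\prod_aX_{\gamma^a}.$$

This product is associative because $\chi$ is bilinear.

**Proposition 1.3** ([GHS]). *Let $\mathcal X_1,\dots,\mathcal X_k$ be finite type stacks of chains, each of a fixed type. Suppose that $\operatorname{Ext}^2(E^b,E^a)=0$ whenever $E^a\in\mathcal X_a$, $E^b\in\mathcal X_b$ and $a<b$. Then the stack of filtered chains with successive quotients in $\mathcal X_1,\dots,\mathcal X_k$ is an iterated vector bundle stack over their product, and has class $[\mathcal X_1]*\dots*[\mathcal X_k]$.*

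The next lemma comes from [AGS, GHS]. We recall its proof, since it is the source of the admissibility condition.

**Lemma 1.4.** *Let $\alpha$ be admissible, and let $E',E''$ be $\alpha$-semistable with $\mu_\alpha(E')>\mu_\alpha(E'')$. Then $\operatorname{Ext}^2(E'',E')=0$. Hence the Harder–Narasimhan stratum of type $(\gamma^1,\dots,\gamma^k)$ has class $[\mathcal C^\alpha_{\gamma^1}]*\dots*[\mathcal C^\alpha_{\gamma^k}]$.*

*Proof.* Let $\psi\ne0$ solve (1.3). The sheaves $N_{i+1}=\operatorname{im}\psi_i$ form a quotient $N$ of $E'$. The sheaves $N'_i=\operatorname{im}\psi_i\otimes K^{-1}$ form a subchain $N'$ of $E''$. The difference $\mu_\alpha(N')-\mu_\alpha(N)$ is a weighted average of the numbers $\alpha_i-\alpha_{i+1}-(2g-2)\ge0$. Therefore

$$\mu_\alpha(E')\le\mu_\alpha(N)\le\mu_\alpha(N')\le\mu_\alpha(E''),$$

which is a contradiction. $\square$

If $E'=E''$ is stable, the same inequalities force $N=E'$ and $N'=E'$. This is impossible, since the rank vectors of $N$ and $N'$ differ by a shift. So stable chains are smooth points. If all semistable chains of type $\gamma$ are stable and the entries of $\gamma$ have no common factor, the moduli space is smooth, projective and fine, and its class is $(\mathbb L-1)[\mathcal C^\alpha_\gamma]$.

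# 2. Blocks and extremal stability

## 2.1 Definitions and basic properties

**Definition 2.1.** A *block* on an interval $I$ is a chain with rank vector $n1_I$ whose maps $\phi_{j-1}$, for $j-1,j\in I$, are injective. A *block type* is a type $(n1_I,d)$ with $d$ supported on $I$ and with $\ell_j=d_j-d_{j-1}\ge0$ for these $j$. We denote the stack of blocks of type $\gamma$ by $\mathcal B_\gamma$.

**Lemma 2.2.** *We have $[\mathcal B_\gamma]=b_n\prod_jq_{n,\ell_j}$. If $E',E''$ are blocks on the same interval, then $\operatorname{Ext}^2(E'',E')=0$ and every extension of one by the other is a block.*

*Proof.* The first claim is Proposition 1.1. Inside the interval the maps $\phi'_i$ are generically surjective, so (1.3) gives $\psi_i=0$ by induction on $i$. The last claim can be checked at the generic point of $C$. $\square$

Fix real numbers $\rho_1>\dots>\rho_m$ such that the averages

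$$s(I)=\frac1{|I|}\sum_{i\in I}\rho_i$$

of distinct intervals are distinct. A general decreasing sequence has this property. If $\alpha$ is admissible, then so is $\alpha+t\rho$ for every $t\ge0$.

**Lemma 2.3.** *Every chain has a filtration whose successive quotients are blocks on intervals $I_1,\dots,I_k$ with $s(I_1)>\dots>s(I_k)$.*

*Proof.* The generic fibre is a representation of the linearly oriented $A_m$ quiver over $\mathbb C(C)$, hence a direct sum of interval representations. Group the summands by interval and order the groups by decreasing $s$. The partial sums extend to saturated subchains. The successive quotients are torsion free with isotypic generic fibre, so they are blocks. $\square$

**Definition 2.4.** A *decomposition* of $\gamma=(r,d)$ is a sequence $\gamma^\bullet$ of block types $\gamma^a=(n_a1_{I_a},d^a)$, $1\le a\le k$, with sum $\gamma$. Put $s_a=s(I_a)$ and

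$$\Theta^\alpha_a=\sum_{b\le a}|r^b|\big(\mu_\alpha(\gamma^b)-\mu_\alpha(\gamma)\big),\qquad 
\varepsilon^\alpha(\gamma^\bullet)=\prod_{a=1}^{k-1}\Big(\mathbf 1(s_a>s_{a+1})-\mathbf 1(\Theta^\alpha_a>0)\Big),$$

where $\mathbf 1(\cdot)$ is $1$ if the condition holds and $0$ otherwise. Finally, set

$$F^\alpha_\gamma=\sum_{\gamma^\bullet}\varepsilon^\alpha(\gamma^\bullet)\,[\mathcal B_{\gamma^1}]*\dots*[\mathcal B_{\gamma^k}].\tag{2.1}$$

We will see in Corollary 2.6 that this sum converges. Every decomposition has an underlying word $w$. With $D=|d|$ and the notation of the introduction,

$$\Theta^\alpha_a=D_a-\nu_a,\qquad\text{where } D_a=|d^1|+\dots+|d^a|.\tag{2.2}$$

Moreover, (1.2) gives

$$-\sum_{a<b}\chi(\gamma^b,\gamma^a)=(g-1)c(w)+\sum_a\sum_{i\in I_a}e_{a,i}\,d^a_i.\tag{2.3}$$

## 2.2 An identity for decompositions

For $j\in I_a$ with $j>\min I_a$, put

$$\ell^a_j=d^a_j-d^a_{j-1}\ge0,\qquad\lambda^a_j=\sum_{i\in I_a,\ i\ge j}(s_a-\rho_i).$$

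Since $\rho$ is strictly decreasing, $\lambda^a_j>0$. With $s=\rho\cdot r/|r|$, define also

$$V=\sum_a|r^a|(s_a-s)^2,\qquad c_0=\sum_as_a\big(\alpha\cdot r^a-|r^a|\mu_\alpha(\gamma)\big).$$

These two numbers depend only on $w$, $\alpha$ and $D$. We have $V\ge0$, with equality exactly when all the intervals $I_a$ coincide.

**Proposition 2.5.** *For every decomposition and every real $t$,*

$$\rho\cdot d+c_0+tV+\sum_{a,j}\lambda^a_j\ell^a_j=\sum_{a=1}^{k-1}(s_a-s_{a+1})\,\Theta^{\alpha+t\rho}_a .$$

*Consequently, if $\varepsilon^{\alpha+t\rho}(\gamma^\bullet)\ne0$, then*

$$tV+\sum_{a,j}\lambda^a_j\ell^a_j+\sum_{a=1}^{k-1}|s_a-s_{a+1}|\,\big|\Theta_a^{\alpha+t\rho}\big|=-\rho\cdot d-c_0.\tag{2.4}$$

*Proof.* Write $\Theta_a=\Theta_a^{\alpha+t\rho}$. Since $\Theta_0=\Theta_k=0$, the right hand side of the first equation is $\sum_as_a(\Theta_a-\Theta_{a-1})$. Now

$$\Theta_a-\Theta_{a-1}=|d^a|+\alpha\cdot r^a-|r^a|\mu_\alpha(\gamma)+t|r^a|(s_a-s),$$

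and $\sum_a|r^a|(s_a-s)=0$. So the right hand side equals $\sum_as_a|d^a|+c_0+tV$. Finally, $\sum_{i\in I_a}(s_a-\rho_i)=0$ implies

$$s_a|d^a|-\rho\cdot d^a=\sum_{i\in I_a}(s_a-\rho_i)d^a_i=\sum_j\lambda^a_j\ell^a_j .$$

This proves the first equation. If $\varepsilon\neq0$, then $\Theta_a\le0$ when $s_a>s_{a+1}$, and $\Theta_a>0$ otherwise. Each term on the right is therefore non-positive, which gives (2.4). $\square$

**Corollary 2.6.** *Fix $\alpha$, $r$ and $D$.*

1. *For each $A\in\mathbb R$, only finitely many $d$ with $|d|=D$ and $\rho\cdot d\ge A$ admit a decomposition with $\varepsilon^\alpha\neq0$.*
2. *Each sum (2.1) is summable. It is a finite sum of products of geometric series in negative powers of $\mathbb L$.*
3. *Only finitely many $d$ with $|d|=D$ have $\mathcal C^\alpha_{r,d}\ne\emptyset$.*

*Proof.* Fix a word, and suppose $\rho\cdot d\ge A$. By (2.2) and (2.4) with $t=0$, there are finitely many possibilities for the $\ell^a_j$ and for those $D_a$ with $I_a\ne I_{a+1}$. These data determine the sum of the $d^a$ over each maximal run of equal intervals, because they give its total and its successive differences. So they determine $d$. This proves 1.

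If $I_a=I_{a+1}=I$, then $\varepsilon^\alpha\ne0$ requires $D_a>\nu_a$. Raising $D_a$ by $|I|$, with the other data fixed, replaces $(d^a,d^{a+1})$ by $(d^a+1_I,\,d^{a+1}-1_I)$. The classes of the blocks do not change. Since

$$\sum_{i\in I}(e_{a,i}-e_{a+1,i})=-n_a-n_{a+1},\tag{2.5}$$

equation (2.3) shows that the term is multiplied by $\mathbb L^{-n_a-n_{a+1}}$. This proves 2.

For a semistable chain, the filtration of Lemma 2.3 has $s_a>s_{a+1}$ and $\Theta^\alpha_a\le0$ for all $a$. Its type is thus a decomposition with $\varepsilon^\alpha=1$. Moreover, the tails $(E_j\to\dots\to E_m)$ are subchains, so the sums $d_j+\dots+d_m$ are bounded above. It follows that

$$\rho\cdot d=\rho_1D-\sum_{j\ge2}(\rho_{j-1}-\rho_j)(d_j+\dots+d_m)$$

is bounded below. Now 3 follows from 1. $\square$

## 2.3 The case of a large parameter

The Harder–Narasimhan recursion for blocks used in the next proof appears in [GHS].

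**Proposition 2.7.** *For fixed $\alpha$ and $\gamma$, we have $[\mathcal C^{\alpha+t\rho}_\gamma]=F^{\alpha+t\rho}_\gamma$ for all sufficiently large $t$.*

*Proof.* There are finitely many words for $r$. So by (2.4), for large $t$ only decompositions with $V=0$ have $\varepsilon^{\alpha+t\rho}\ne0$. Applying this to the filtration of Lemma 2.3, we see that every $(\alpha+t\rho)$-semistable chain of type $\gamma$ is a block. If $\gamma$ is not a block type, both sides therefore vanish. Assume from now on that $\gamma$ is a block type on $I$.

*The left hand side.* Call a saturated subchain of a block a *subblock* if its rank is constant on $I$. Subblocks correspond to subspaces of the common generic fibre, and the quotient by a subblock is a block. Differences of slopes of blocks on $I$ do not depend on the parameter, so we write $\mu$ for the slope. Let $\mathcal S_\gamma\subset\mathcal B_\gamma$ be the stack of blocks with no subblock of larger slope. For large $t$ we have just shown that $\mathcal C^{\alpha+t\rho}_\gamma\subset\mathcal S_\gamma$. We claim equality.

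Let $E\in\mathcal S_\gamma$. A subbundle $G\subset E_{\min I}$ generates a subblock all of whose terms have degree at least $\deg G$. Hence $\deg G/\operatorname{rk}G\le|d|/|r|$. Each $E_i$, $i\in I$, contains $E_{\min I}$ with a fixed colength. So the degrees of all subchains of $E$ are bounded above in terms of $\gamma$.

The rank vector $r'$ of a subchain is non-decreasing on $I$. If it is not constant, then $\rho\cdot r'/|r'|<s(I)$, and the subchain does not destabilize once $t$ exceeds a bound depending only on $\alpha$ and $\gamma$. If it is constant, the saturation of the subchain is a subblock. This proves the claim.

*The right hand side.* Stratify $\mathcal B_\gamma$ by Harder–Narasimhan filtrations with respect to subblocks. By Lemma 2.2 and Proposition 1.3,

$$[\mathcal B_\gamma]=\sum_{\mu(\delta^1)>\dots>\mu(\delta^l)}[\mathcal S_{\delta^1}]*\dots*[\mathcal S_{\delta^l}],$$

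where the $\delta^a$ are block types on $I$ with sum $\gamma$. Substitute this expansion for every factor in (2.1). Only the interval $I$ occurs there, so $\varepsilon=\prod_a(-\mathbf 1(\Theta_a>0))$.

A Harder–Narasimhan polygon lies strictly above its chord between its endpoints. Every sequence produced by the substitution therefore has $\Theta_a>0$ at all its interior indices. Also $\dim\mathcal S_\delta\le\dim\mathcal B_\delta$. The resulting family is summable by the argument of Corollary 2.6. Collecting terms gives

$$F^{\alpha+t\rho}_\gamma=\sum_{\delta^\bullet}\ \prod_{a=1}^{l-1}\Big(\mathbf 1\big(\mu(\delta^a)>\mu(\delta^{a+1})\big)-\mathbf 1(\Theta_a>0)\Big)\,[\mathcal S_{\delta^1}]*\dots*[\mathcal S_{\delta^l}].$$

Suppose $l\ge2$. If some $\Theta_a$ is positive, take the last $a$ at which the maximum is attained. Then $\mu(\delta^a)\ge\mu(\gamma)>\mu(\delta^{a+1})$, and the $a$-th factor is $1-1$. Otherwise take $1\le a<l$ at which $\Theta_a$ is minimal. Then $\mu(\delta^a)\le\mu(\gamma)\le\mu(\delta^{a+1})$, and the $a$-th factor is $0-0$. Only $l=1$ remains, so $F_\gamma^{\alpha+t\rho}=[\mathcal S_\gamma]$. $\square$

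# 3. Wall-crossing and the closed formula

## 3.1 A combinatorial lemma

We use the following form of the inversion formula of [Z, LR, R].

**Lemma 3.1.** *Let $P_0,\dots,P_p$ be points of the plane with strictly increasing first coordinates, and let $\mu(i,j)$ be the slope of the segment $P_iP_j$. Given integers $u_1,\dots,u_{p-1}$, put*

$$f(i,j)=\prod_{i<a<j}\Big(u_a-\mathbf 1\big(\mu(i,a)>\mu(i,j)\big)\Big).$$

*Then*

$$\sum f(i_0,i_1)\cdots f(i_{l-1},i_l)=u_1\cdots u_{p-1},$$

*where the sum is over all $0=i_0<\dots<i_l=p$ with $\mu(i_0,i_1)>\dots>\mu(i_{l-1},i_l)$.*

*Proof.* Let $U$ be the upper unitriangular matrix with $U_{ij}=\prod_{i<a<j}u_a$ for $i<j$. By induction on $j-i$, there is a unique factorization $U=\prod_\tau U^\tau$, in decreasing order of $\tau$, where $U^\tau$ is unitriangular with off-diagonal entries only in positions of slope $\tau$. It suffices to show that $U^\tau_{ij}=f(i,j)$ when $\mu(i,j)=\tau$.

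Write $U=U^{>}U^\tau U^{<}$ and $X=(U^>)^{-1}$. The off-diagonal entries of $X$ lie in positions of slope $>\tau$. The matrix $XU=U^\tau U^<$ vanishes in those positions and agrees with $U^\tau$ in positions of slope $\tau$. Thus

$$X_{ij}=-\sum_{i\le a<j}X_{ia}U_{aj}\qquad\text{when }\mu(i,j)>\tau.$$

Iterating this relation, we find for $\mu(i,j)=\tau$ that

$$U^\tau_{ij}=(XU)_{ij}=\sum_T(-1)^{|T|}\prod_{i<a<j,\ a\notin T}u_a,$$

where $T$ runs over the subsets of $\{a:\ i<a<j,\ \mu(i,a)>\tau\}$. This is the expansion of $f(i,j)$. $\square$

## 3.2 Crossing a wall

**Proposition 3.2.** *Fix $r$ and an admissible $\beta$. For every admissible $\beta'$ close enough to $\beta$ and every type $\gamma$ with rank vector $r$, both $X=[\mathcal C]$ and $X=F$ satisfy*

$$X^\beta_\gamma=\sum X^{\beta'}_{\delta^1}*\dots*X^{\beta'}_{\delta^l}.\tag{3.1}$$

*The sum is over all $\gamma=\delta^1+\dots+\delta^l$ such that $\mu_\beta(\delta^j)=\mu_\beta(\gamma)$ for every $j$ and $\mu_{\beta'}(\delta^1)>\dots>\mu_{\beta'}(\delta^l)$.*

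*Proof.* The differences of $\beta$-slopes of types with rank vectors at most $r$ lie in finitely many cosets of $\frac1{|r|!}\mathbb Z$. The function $\mu_{\beta'}-\mu_\beta$ depends only on the rank vector. We may therefore take $\beta'$ so close to $\beta$ that all strict inequalities between such $\beta$-slopes persist.

*The stacks.* A $\beta'$-semistable chain is now $\beta$-semistable. So a chain whose $\beta'$-Harder–Narasimhan type occurs in (3.1) is $\beta$-semistable.

Conversely, let $E$ be $\beta$-semistable, with $\beta'$-Harder–Narasimhan type $\delta^\bullet$. The slopes $\mu_\beta(\delta^j)$ are weakly decreasing, and the first is at most $\mu_\beta(\gamma)$. Hence they are all equal. Lemma 1.4 now gives (3.1).

*The sums.* There are finitely many choices for the rank vectors of the $\delta^j$, and they determine the total degrees. By Corollary 2.6, the $\rho$-degree of each contributing $\delta^j$ is bounded above. These $\rho$-degrees have a fixed sum, so they are also bounded below. By the same corollary, only finitely many sequences $\delta^\bullet$ contribute, and expanding the right hand side of (3.1) gives a summable family.

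It remains to compare the coefficients of $[\mathcal B_{\gamma^1}]*\dots*[\mathcal B_{\gamma^k}]$ for a fixed decomposition $\gamma^\bullet$. On the right, we cut $\gamma^\bullet$ into consecutive groups with sums $\delta^1,\dots,\delta^l$. All cuts must lie in the set

$$T=\{a:\ 1\le a<k,\ \Theta^\beta_a=0\}.$$

An index $a\notin T$ lies inside a group. By the choice of $\beta'$, the part of that group up to $a$ has larger $\beta'$-slope than the whole group exactly when $\Theta^\beta_a>0$. So $a$ contributes the same factor on both sides.

An index $a\in T$ contributes $u_a=\mathbf 1(s_a>s_{a+1})$ on the left. Apply Lemma 3.1 to the points

$$\big(|r^{\le a}|,\ D_a+\beta'\cdot r^{\le a}\big),\qquad a\in T\cup\{0,k\}.$$

It says that the total contribution of the indices in $T$ on the right is also $\prod_{a\in T}u_a$. $\square$

**Theorem 3.3.** *For every admissible $\alpha$ and every type $\gamma$, we have $[\mathcal C^\alpha_\gamma]=F^\alpha_\gamma$.*

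*Proof.* We use induction on $|r|$. The terms of (3.1) with $l\ge2$ involve smaller ranks, so they agree for $[\mathcal C]$ and $F$. Therefore

$$t\longmapsto[\mathcal C_\gamma^{\alpha+t\rho}]-F_\gamma^{\alpha+t\rho}$$

is locally constant on $[0,\infty)$, and hence constant. It vanishes for large $t$ by Proposition 2.7. $\square$

## 3.3 Summation over the degrees

To read $(*)$ in $\mathcal R$, treat the $x_a$ as variables and use the following rules.

- Expand each $Z_n$ as a power series in its argument.
- Expand $(1-x_{a+1}/x_a)^{-1}$ in non-negative powers of $x_{a+1}/x_a$ if $s_a>s_{a+1}$, and in negative powers otherwise.
- Let $\operatorname{Av}$ replace $x_a^e$ by $\big(\prod_{i\in I_a}y_{a,i}\big)^{e/|I_a|}$ if $|I_a|$ divides $e$, and by $0$ otherwise.

No roots or denominators have to be adjoined to $\mathcal R$.

**Theorem 3.4.** *For admissible $\alpha$,*

$$\sum_{|d|=D}[\mathcal C^\alpha_{r,d}]\,z^d=\Phi^\alpha_{r,D}(z).$$

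*Both sides are Laurent polynomials. After taking Hodge–Deligne polynomials, this is an identity of rational functions in $u,v,z_1,\dots,z_m$.*

*Proof.* Multiply (2.1) by $z^d$, sum over $d$, and consider the terms with a fixed word $w$. By (2.3) their sum is

$$\mathbb L^{(g-1)c(w)}\sum_{d^1,\dots,d^k}\varepsilon^\alpha(\gamma^\bullet)\prod_a[\mathcal B_{\gamma^a}]\prod_{i\in I_a}y_{a,i}^{d^a_i}.$$

First sum over the degrees of one block, keeping its total degree $e$ fixed. Dropping the index $a$, we claim that

$$\sum_{|d|=e}[\mathcal B_{n1_I,d}]\,y^d=\operatorname{Av}\Bigg[x^e\,b_n\prod_{\substack{j\in I\\ j>\min I}}Z_n\Big(\prod_{\substack{i\in I\\ i\ge j}}\frac{y_i}x\Big)\Bigg].$$

Indeed, given the $\ell_j$, put $f_i=\sum_{j\le i}\ell_j$ for $i\in I$. The corresponding term inside the bracket is $b_n\prod_jq_{n,\ell_j}\,y^fx^{e-|f|}$. It survives the average exactly when $e-|f|=|I|d_0$ for an integer $d_0$. Its monomial then becomes $y^{f+d_01_I}$. The claim follows from Lemma 2.2.

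Next sum over the total degrees of the blocks. We have

$$\prod_ax_a^{|d^a|}=x_k^D\prod_{a<k}(x_a/x_{a+1})^{D_a}.$$

By (2.2), the $a$-th factor of $\varepsilon^\alpha$ depends only on $D_a$. Writing $x=x_a/x_{a+1}$, the sum over $D_a$ is

$$\sum_{D_a\le\lfloor\nu_a\rfloor}x^{D_a}\quad\text{if }s_a>s_{a+1},\qquad\qquad-\sum_{D_a>\lfloor\nu_a\rfloor}x^{D_a}\quad\text{otherwise}.$$

These are the two prescribed expansions of $x^{\lfloor\nu_a\rfloor}/(1-x^{-1})$. Together with Theorem 3.3, this proves the formula. The left hand side is a Laurent polynomial by Corollary 2.6.

For the last statement, regard the $x_a$ as actual roots. If $I_a\ne I_{a+1}$, then $x_{a+1}/x_a$ is a monomial in $z$ of non-zero $\rho$-degree $s_{a+1}-s_a$. If $I_a=I_{a+1}$, then by (2.5) it is a root of unity times $\mathbb L^{(n_a+n_{a+1})/|I_a|}$. So no denominator vanishes. Our rules give the expansion of $(*)$ in decreasing $\rho$-degree, with coefficients expanded in $\mathbb L^{-1}$, and a rational function is determined by this expansion. $\square$

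For $m=1$ the words are the compositions of the rank, and $x_{a+1}/x_a=\mathbb L^{n_a+n_{a+1}}$. Theorem 3.4 is then Zagier's formula. In rank two and degree one it reads $b_2-\mathbb L^gb_1^2/(\mathbb L^2-1)$.

## 3.4 Triples

Take $m=2$, $\alpha=(\sigma,0)$, $\rho=(1,-1)$ and $(z_1,z_2)=(z^{-1},z)$. To the $a$-th letter of a word attach $x_a$ and $G_a$ as in the table, where $e_{a,2}=r_2^{<a}-r_2^{>a}+r_1^{>a}$.

| $r^a$ | $x_a$ | $G_a$ |
|---|---|---|
| $(n,0)$ | $z^{-1}\,\mathbb L^{\,r_1^{<a}-r_2^{<a}-r_1^{>a}}$ | $b_n$ |
| $(n,n)$ | $\pm\,\mathbb L^{(r_1^{<a}-r_2^{>a})/2}$ | $b_n\,Z_n\big(z\,\mathbb L^{e_{a,2}}/x_a\big)$ |
| $(0,n)$ | $z\,\mathbb L^{e_{a,2}}$ | $b_n$ |

Theorem 3.4 becomes a formula in a single variable.

**Corollary 3.5.** *For $\sigma\ge2g-2$, the class of the stack of $\sigma$-semistable triples $E_1\to E_2$ of ranks $(r_1,r_2)$ and degrees $(d_1,d_2)$ is the coefficient of $z^{d_2-d_1}$ in the expansion at $z=0$ of*

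$$\sum_w\mathbb L^{(g-1)c(w)}\operatorname{Av}\Bigg[x_k^{d_1+d_2}\prod_{a<k}\frac{(x_a/x_{a+1})^{\lfloor\nu_a\rfloor}}{1-x_{a+1}/x_a}\prod_aG_a\Bigg],$$

*where $\operatorname{Av}$ is the average over the signs.*

**Remark 3.6.** As a check, take ranks $(1,2)$, degrees $(0,d)$ and a non-critical admissible $\sigma>d/2$. For a word without the letter $(1,1)$, the right hand side of the first equation in Proposition 2.5 is $2(2\sigma-d)/3>0$. Such words therefore do not contribute. The two remaining words give the class

$$[J]^2\sum_{0\le\ell<(2d-\sigma)/3}[S^\ell C]\ \frac{\mathbb L^{d-2\ell+g-1}-\mathbb L^\ell}{\mathbb L-1}$$

for the moduli space. This is the formula of Thaddeus [T], multiplied by $[J]^2$ because neither determinant is fixed.

# 4. Higgs bundles

In this chapter $g\ge2$, the integers $N\ge2$ and $D$ are coprime, $m=N+1$, and $\alpha_i=-(2g-2)i$. This parameter is admissible. We use the notation $H_r$ and $h_i$ of the introduction.

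## 4.1 The fixed point locus

Let $\mathcal M(N,D)$ be the moduli space of stable Higgs bundles $(E,\phi)$ of rank $N$ and degree $D$. It is smooth, and $\mathbb C^*$ acts on it by scaling $\phi$. It is semiprojective: the fixed locus is proper, and every point has a limit as the scalar tends to $0$ [HR].

A fixed point has a grading $E=\bigoplus E_i$ with $\phi(E_i)\subset E_{i+1}\otimes K$ [Si]. Since $(E,\phi)$ is simple, the grading is unique up to a shift, and its support is an interval.

The bundles $E_i\otimes K^i$ form a chain, and $\alpha$-slopes of subchains are the slopes of the corresponding graded Higgs subsheaves. The Harder–Narasimhan filtration of a graded Higgs bundle is graded, by its uniqueness. So the Higgs bundle is semistable exactly when the chain is. By coprimality there are no strictly semistable objects and the moduli spaces are fine. Theorem 3.4 therefore gives the following.

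**Proposition 4.1.** *Let $r$ have total rank $N$ and be supported on an interval. Let $\mathcal F_{r,d}\subset\mathcal M(N,D)$ be the locus of fixed points with $\operatorname{rk}E_i=r_i$ and $\deg E_i=d_i$. Then*

$$\sum_d[\mathcal F_{r,d}]\,z^d=(\mathbb L-1)\,H_r(z).$$

The attracting sets of the $\mathcal F_{r,d}$ are affine bundles of rank $N^2(g-1)+1$ [GHS]. Hence

$$[\mathcal M(N,D)]=\mathbb L^{N^2(g-1)+1}(\mathbb L-1)\sum_rH_r(1,\dots,1),$$

where $r$ runs over the compositions of $N$.

## 4.2 The groups U(p,q)

**Definition 4.2.** Let $p,q\ge1$ with $p+q=N$. A $U(p,q)$-*Higgs bundle* is a Higgs bundle $(V\oplus W,\phi)$ with $\operatorname{rk}V=p$, $\operatorname{rk}W=q$, $\phi(V)\subset W\otimes K$ and $\phi(W)\subset V\otimes K$. We denote by $\mathcal M(p,q,d_V,d_W)$ the moduli space of semistable ones with $\deg V=d_V$ and $\deg W=d_W$.

For $d_V+d_W=D$ this space is empty or smooth of dimension $N^2(g-1)+1$, and the underlying Higgs bundles are stable [BGG].

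The decomposition $V\oplus W$ amounts to an involution of $E$ that anticommutes with $\phi$. On a stable Higgs bundle such an involution is unique up to sign. The union of these moduli spaces is thus a double cover of the locus in $\mathcal M(N,D)$ fixed by $\phi\mapsto-\phi$. In particular each of them is semiprojective, and so has pure cohomology [HR].

**Theorem 4.3.** *We have*

$$\sum_{d_V+d_W=D}[\mathcal M(p,q,d_V,d_W)]\,\xi^{d_V}\eta^{d_W}=(\mathbb L-1)\sum_r\mathbb L^{(g-1)\sum_{i<j}r_ir_j}\,H_r\big(\mathbb L^{h_1}\xi,\mathbb L^{h_2}\eta,\mathbb L^{h_3}\xi,\dots\big),$$

*where the support of $r$ is an interval starting at $1$ or $2$, and $\sum_{i\text{ odd}}r_i=p$, $\sum_{i\text{ even}}r_i=q$. The Poincaré polynomials are obtained from this formula by (1.1).*

*Proof.* At a $\mathbb C^*$-fixed point, the involution that acts on $E_i$ by $(-1)^i$ anticommutes with $\phi$. So there is exactly one shift of the grading for which

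$$V=\bigoplus_{i\text{ odd}}E_i,\qquad W=\bigoplus_{i\text{ even}}E_i,$$

and the support starts at $1$ or $2$. The fixed locus of $\mathcal M(p,q,d_V,d_W)$ is therefore the disjoint union of the $\mathcal F_{r,d}$ with $r$ as in the statement, $\sum_{i\text{ odd}}d_i=d_V$ and $\sum_{i\text{ even}}d_i=d_W$.

Put $\mathcal U_k=\bigoplus_i\mathcal Hom(E_i,E_{i-k})$. The deformation complex of $(E,\phi)$ is the direct sum of the complexes

$$\mathcal D_k=\big(\mathcal U_k\xrightarrow{\ [\phi,\,\cdot\,]\ }\mathcal U_{k-1}\otimes K\big),$$

and $\mathbb C^*$ acts on $\mathbb H^1(\mathcal D_k)$ with weight $k$. The tangent space of the $U(p,q)$ moduli space is the sum of the $\mathbb H^1(\mathcal D_k)$ with $k$ even.

By stability, $\mathbb H^0(\mathcal D_k)=0$ for $k\ne0$. By Serre duality, $\mathbb H^2(\mathcal D_k)=0$ for $k\ne1$. The positive weight part of the tangent space thus has dimension

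$$-\sum_{k=2,4,\dots}\chi(\mathcal D_k)=(g-1)\sum_{k\ge1}\operatorname{rk}\mathcal U_k+\sum_{k\ge1}(-1)^{k-1}\deg\mathcal U_k .$$

Since $\deg\mathcal U_k=\sum_id_i(r_{i+k}-r_{i-k})$, this number equals

$$(g-1)\sum_{i<j}r_ir_j+\sum_ih_id_i .$$

By [BB], the attracting set of $\mathcal F_{r,d}$ is a Zariski locally trivial affine bundle of this rank. The attracting sets partition the moduli space. Adding their classes and applying Proposition 4.1 gives the formula. $\square$

**Remark 4.4.** Single terms of $(*)$ may have poles at the values of $z$ used here. Their sum is a Laurent polynomial by Theorem 3.4, and the substitution is made in that sum.

The following consequence adapts the argument by which [GH] computes the $y$-genus for $PGL_N$.

**Corollary 4.5.** *For $d_V+d_W=D$, the quotient $Y(u,v)=E(\mathcal M(p,q,d_V,d_W))/E(J)$ is a polynomial. We have $Y(1,v)=0$ unless $p=q$ or $p-q$ divides $p$. Moreover $Y(1,1)=0$ unless $|p-q|\le1$.*

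*Proof.* By Corollary 2.6, the contribution of a word of length $k$ to each coefficient of $H_r$ is $E(J)^k$ times a rational function whose denominator is a polynomial in $uv$. This proves divisibility by $E(J)$. It also shows that only words of length one contribute to $Y(1,v)$.

For such a word $r=n1_I$. If $|I|$ is even, then $p=q$. If $|I|$ is odd, then $|p-q|=n$, and $n$ divides $p$.

At $u=1$ the series $Z(t)$ becomes $\big((1-t)(1-vt)\big)^{g-1}$. So for $n\ge2$ the factor $(\mathbb L-1)b_n/[J]$ vanishes when we set first $u=1$ and then $v=1$. Only $n=1$ contributes to $Y(1,1)$, and in that case $|p-q|\le1$. $\square$

# 5. Remarks on the hypotheses

Formula $(*)$ makes sense for every $\alpha$, but admissibility cannot be dropped. Take triples of rank $(1,1)$, with $\alpha=(\sigma,0)$ and $\ell=d_2-d_1\ge0$. The three words give

$$F^\alpha_\gamma=b_1[S^\ell C]+b_1^2\Big(\mathbf 1(\ell\ge\sigma)-\mathbb L^{\ell+1-g}\,\mathbf 1(\ell>\sigma)\Big).$$

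There are no semistable triples when $\ell>\sigma$. If also $\ell>2g-2$, the expression does vanish, because $S^\ell C$ is a projective bundle over $J$. But for $g\ge1$, $\ell=2g-2$ and any $\sigma<2g-2$, it equals $b_1\mathbb L^{g-1}\ne0$. So the bound in Theorem 3.4 is sharp. Below it, the groups $\operatorname{Ext}^2$ between Harder–Narasimhan factors can jump, and we do not obtain a formula.

Theorem 3.4 needs no coprimality assumption. Theorem 4.3 does, because its proof uses smoothness of the moduli space. The cohomology of the singular moduli spaces of $U(p,q)$-Higgs bundles is not determined here.
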